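# A one-certificate proof of the atomic norm denoising bound for modulated exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wakin and Tang bounded the mean square error of atomic norm denoising for a sum of $J$ exponentials modulated by unknown waveforms from a random $K$-dimensional subspace. We give a short, self-contained proof. It builds one dual certificate, which absorbs both the noise and the randomness of the subspace. It also improves their rate from $\mu^2J^2K\log N\log(NJK)/N$ to $JK\log N/N$, giving the linear dependence on $J$ that they left open.

One constant in their statement must be corrected. With the printed frequency separation $1/N$ the statement is false, as we show by example. The certificate used in their proof assumes separation $4/(N-1)$. We assume only $4/N$.

## 1. The theorem

### Setting

Let $M\ge1$ and $N=4M+1$. The index $m$ runs over $-2M,\dots,2M$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Let $B$ be the $N\times K$ matrix with rows $b_m^H$. We observe

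$$y=x^\star+z,\qquad x^\star(m)=\sum_{j=1}^Jc_j\,e^{-2\pi im\tau_j}\,b_m^Hh_j,$$

where $c_j>0$, $\tau_j\in\mathbb R/\mathbb Z$, and the $h_j\in\mathbb C^K$ are unit vectors. The noise $z$ is independent of $B$ and has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries.

Put $a(\tau)=(e^{2\pi im\tau})_m$. An *atom* is a matrix $ha(\tau)^H$ with $\|h\|=1$. The atomic norm $\|X\|_{\mathcal A}$ is the infimum of the sum of the coefficients over all ways to write $X$ as a nonnegative combination of atoms. Define $\mathcal B:\mathbb C^{K\times N}\to\mathbb C^N$ by $\mathcal B(X)_m=b_m^HXe_m$, where $e_m$ is the $m$th coordinate vector. Then $x^\star=\mathcal B(X^\star)$ for $X^\star=\sum_jc_jh_ja(\tau_j)^H$.

The estimator is $\hat x=\mathcal B(\hat X)$, where $\hat X$ is any minimizer of

$$\tfrac12\|y-\mathcal B(X)\|^2+\lambda\|X\|_{\mathcal A},\qquad \lambda=2\eta\sigma\|B\|_F\sqrt{\log N}.\tag{1}$$

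### Previous results

For $K=1$, $b_m\equiv1$ and separation greater than $4/N$, Tang, Bhaskar and Recht [2] obtained mean square error $O(\sigma^2J\log N/N)$.

The best bound I know for the general model is Theorem 3.1 of Li, Wakin and Tang [1]. It assumes that the $b_m$ are i.i.d. with

$$\mathbb E\,bb^H=I,\qquad \mathbb E\frac{bb^H}{\|b\|^2}=\frac IK,\qquad \max_k|b(k)|^2\le\mu.$$

It also assumes that the frequencies are separated, that $\eta$ is a sufficiently large constant, and that $N\ge C\mu J^2K\log(NJK)$. Its conclusion is that, with probability $1-O(1/N)$,

$$\frac1N\|\hat x-x^\star\|^2\le C\eta^2\sigma^2\mu^2\,\frac{J^2K}{N}\log N\,\log(NJK).\tag{2}$$

The proof in [1] follows [2]. It represents the error by a measure, then bounds three local moments of that measure and its mass far from the true frequencies. For this it uses two certificates and a further normalized random kernel. It imports and modifies the random certificate analysis of Yang, Tang and Wakin [3], which rests on the kernel estimates of Candès and Fernandez-Granda [4]. Later work treats a two-dimensional model [5] and, again with two certificates, general continuous dictionaries [6]. I know of no simpler proof of (2).

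**The separation constant.** The separation printed in [1] is $1/N$. However, the certificate it takes from [3] is established under separation $1/M=4/(N-1)$. The experiment on $J$ in [1] also uses $1/M$ as the minimum separation. This discrepancy matters: Section 6 shows that (2) is false under separation $1/N$, and indeed under $\gamma/N$ for every $\gamma<2$. We therefore prove the theorem with the constant corrected.

### What is new

**Theorem 1.** *Suppose that the wrap-around distances between the $\tau_j$ are at least $4/N$. Let the $b_m$ be independent, with $\mathbb E\,b_mb_m^H=I$ and $\|b_m\|^2\le\mu K$ almost surely. If $\eta\ge8000$ and $N\ge10^9\mu J^2K\log N$, then with probability at least $1-12/N^2$,*

$$\frac1N\|\hat x-x^\star\|^2\le41\,\eta^2\sigma^2\,\frac{JK\log N}{N}.$$

Taking traces shows that $\mu\ge1$. So Theorem 1 implies (2), with the same estimator and under the same sample size condition. It removes a factor $\mu^2J\log(NJK)$ and does not need the second isotropy condition. The rate is within a factor $O(\log N)$ of the rate $\sigma^2JK/N$ of least squares with known frequencies. The numerical constants are not optimized.

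The main contribution is the proof. We move the noise vector a short distance, so that it becomes a dual certificate for $x^\star$. That distance bounds the error. No error measure, moment bounds, second certificate or inverse of a random matrix appears, and no result on super-resolution is assumed.

Besides Poisson summation and Brouwer's fixed point theorem, the proof uses two standard inequalities.

* **Bernstein's inequality.** A trigonometric polynomial $f$ of degree at most $n$ and period $2\pi$ satisfies $\|f'\|_\infty\le n\|f\|_\infty$. Applying linear functionals extends this to vector and matrix coefficients.
* **The matrix Bernstein inequality** [7, Theorem 6.1.1]. Let $S_m$ be independent, centered $K\times K$ matrices with $\|S_m\|\le L$. If $\|\sum\mathbb ES_mS_m^H\|$ and $\|\sum\mathbb ES_m^HS_m\|$ are at most $V$, then
$$\mathbb P\Big(\Big\|\sum S_m\Big\|\ge t\Big)\le2K\exp\Big(-\frac{t^2/2}{V+Lt/3}\Big).$$

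**Sources of ideas.** Lemma 2 is a form of the known bound on proximal denoising by the distance from the noise to the scaled subdifferential; see Oymak and Hassibi [8, Lemma 4.2]. Interpolating values and derivatives with a kernel, and checking near and far regions separately, comes from [4]. We use the classical Hann kernel in place of the squared Fejér kernel. Comparing a random kernel with its mean follows [3, 9], and the grid argument follows [10]. Certificates that depend on the noise were used for support recovery in [11].

## 2. Reduction to one certificate

Rescale the frequencies by setting $s_j=N\tau_j$ and $\theta_m=2\pi m/N\in(-\pi,\pi)$. A *polynomial* will mean a function $F(s)=\sum_mF_me^{i\theta_ms}$ on $\mathbb R$. It has period $N$. With $\|F\|_\infty=\max_s\|F(s)\|$, Bernstein's inequality gives

$$\|F'\|_\infty\le\pi\|F\|_\infty.\tag{3}$$

Let $A(s)$ be the $N\times K$ matrix with rows $e^{-i\theta_ms}b_m^H$. Then $\mathcal B(ha(\tau)^H)=A(N\tau)h$. For $w\in\mathbb C^N$ define the polynomial

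$$P_w(s)=A(s)^Hw=\sum_mw_mb_me^{i\theta_ms},$$

so that $\langle A(s)h,w\rangle=\langle h,P_w(s)\rangle$.

**Lemma 2.** *If $\|P_w\|_\infty\le\lambda$ and $P_w(s_j)=\lambda h_j$ for all $j$, then $\|\hat x-x^\star\|\le2\|w-z\|$.*

*Proof.* The first hypothesis gives $\operatorname{Re}\langle\hat x,w\rangle\le\lambda\|\hat X\|_{\mathcal A}$. The second gives $\langle x^\star,w\rangle=\lambda\sum_jc_j\ge\lambda\|X^\star\|_{\mathcal A}$. Put $e=\hat x-x^\star$. Comparing the values of (1) at $\hat X$ and $X^\star$,

$$\tfrac12\|e\|^2\le\operatorname{Re}\langle e,z\rangle+\lambda\|X^\star\|_{\mathcal A}-\lambda\|\hat X\|_{\mathcal A}\le\operatorname{Re}\langle e,z-w\rangle\le\|e\|\,\|z-w\|.\qquad\blacksquare$$

## 3. The kernel

Define

$$\phi(t)=\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos\theta)e^{i\theta t}\,d\theta=\frac{\sin\pi t}{\pi t(1-t^2)},$$

$$\psi(t)=\frac1{2\pi}\int_{-\pi}^{\pi}(-i\sin\theta)e^{i\theta t}\,d\theta=t\,\phi(t).$$

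The function $\phi$ is even, $\psi$ is odd, and $\phi(0)=\psi'(0)=1$. Put $\omega=4.3$.

**Lemma 3.** *Let $U\subset\mathbb R$ have mutual distances at least $4$.*

*(a) $|\phi''|,|\psi''|\le2$ everywhere, and $0\le\phi(t)\le1-t^2/2$ for $|t|\le1$.*

*(b) If $0\in U$, $|t|\le1$ and $\ell\in\{0,1,2\}$, then*
$$\sum_{u\in U\setminus\{0\}}|\phi^{(\ell)}(t-u)|\le0.02\,\omega^\ell,\qquad\sum_{u\in U\setminus\{0\}}|\psi^{(\ell)}(t-u)|\le0.08\,\omega^\ell.$$

*(c) If $\operatorname{dist}(t,U)\ge1$, then $\sum_{u\in U}|\phi(t-u)|\le\sum_{u\in U}|\psi(t-u)|\le2/3$.*

*Proof.* (a) Differentiating under the integrals gives $|\phi''|\le\pi^2/3-2$ and $|\psi''|\le\pi-4/\pi$. Both are less than $2$.

Let $|t|\le1$. The closed form shows that $\phi(t)\ge0$. Concavity of the sine on $[0,\pi/2]$ gives $|\sin(\theta t/2)|\ge|t\sin(\theta/2)|$, that is, $1-\cos\theta t\ge t^2(1-\cos\theta)$. Hence

$$1-\phi(t)\ge\frac{t^2}{2\pi}\int_{-\pi}^\pi(1+\cos\theta)(1-\cos\theta)\,d\theta=\frac{t^2}2.$$

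(b) For $x\ge3$, each kernel has the form $-\pi^{-1}r(x)\sin\pi x$ with $r(x)=\prod_a(x-a)^{-1}$. Here $a\in\{-1,0,1\}$ for $\phi$, and $a\in\{-1,1\}$ for $\psi$. We have $r'=-pr$ and $r''=(p^2+q)r$, where

$$p=\sum_a\frac1{x-a}\le\frac{13}{12},\qquad q=\sum_a\frac1{(x-a)^2}<\frac12.$$

So $r$ is decreasing and convex. Since $\pi+p<4.23$, the first two derivatives of $r(x)\sin\pi x$ are bounded by $(\pi+p)r\le\omega r$ and $((\pi+p)^2+q)r\le\omega^2r$.

By separation and then convexity, each sum in (b) is at most

$$\frac{\omega^\ell}\pi\sum_{k\ge1}\big(r(4k-t)+r(4k+t)\big)\le\frac{\omega^\ell}\pi\big(r(3)+r(5)+r(7)+\cdots\big).$$

For $\psi$ the last series is $\sum_{k\ge1}\frac1{4k(k+1)}=\frac14$. For $\phi$ it is at most

$$\frac1{24}+\frac1{120}+\frac17\sum_{k\ge3}\frac1{4k(k+1)}=\frac{13}{210}<\frac1{16}.$$

Finally, $1/(4\pi)<0.08$ and $1/(16\pi)<0.02$.

(c) For $|x|\ge1$ we have $|\sin\pi x|\le\pi(|x|-1)$, so $|\phi(x)|\le|\psi(x)|\le1/2$. List the distances from $t$ to the points of $U$ as $d_0\le d_1\le\cdots$. Any $k+1$ points of $U$ span a length of at least $4k$, so $d_k\ge2k$. Therefore

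$$\sum_{u\in U}|\psi(t-u)|\le\frac12+\frac1\pi\sum_{k\ge1}\frac1{4k^2-1}=\frac12+\frac1{2\pi}<\frac23.\qquad\blacksquare$$

## 4. The certificate

This section is deterministic. The only property of $B$ that it needs is a bound on the polynomial

$$\Delta(s)=\frac1N\sum_me^{i\theta_ms}(b_mb_m^H-I).$$

Put $\varepsilon=1/4000$.

**Proposition 4.** *Suppose that the $\tau_j$ are separated by at least $4/N$, that $\lambda>0$, and that*

$$\|\Delta\|_\infty\le\varepsilon/J,\qquad\|P_z\|_\infty\le\varepsilon\lambda.\tag{4}$$

*Then $\|\hat x-x^\star\|^2\le10J\lambda^2/N$.*

*Proof.* We look for the vector of Lemma 2 in the form $w=z+\lambda v$.

**Step 1: the candidates.** Put $\rho=1/30$. Let $\Gamma$ be the compact convex set of families $(\alpha_j,\beta_j)_{j\le J}$ of vectors in $\mathbb C^K$ with

$$\|\alpha_j-h_j\|\le\rho,\qquad\|\beta_j\|\le\omega\rho.$$

On $\Gamma$ we have $\|\alpha_j\|+\|\beta_j\|\le1.2$. For a point of $\Gamma$ define

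$$v=\frac1N\sum_{j=1}^J\sum_{k=-1}^1A(s_j+k)\,g_{jk},\qquad g_{j0}=\alpha_j,\quad g_{j,\pm1}=\frac{\alpha_j\pm\beta_j}2.\tag{5}$$

Then $\sum_{j,k}\|g_{jk}\|\le2.4J$. Put $Q=P_w/\lambda=P_v+P_z/\lambda$. Writing $b_mb_m^H=I+(b_mb_m^H-I)$ gives

$$Q(s)=\sum_j\frac1N\sum_me^{i\theta_m(s-s_j)}\big[(1+\cos\theta_m)\alpha_j-i\sin\theta_m\,\beta_j\big]+E(s),$$

where

$$E(s)=\sum_{j,k}\Delta(s-s_j-k)g_{jk}+P_z(s)/\lambda.$$

By (4), $\|E\|_\infty\le3.4\varepsilon<0.001$. By (3), $\|E^{(\ell)}\|_\infty\le0.001\,\omega^\ell$.

The set $U=\bigcup_j(s_j+N\mathbb Z)$ has mutual distances at least $4$. For $u\in s_j+N\mathbb Z$ write $\alpha_u=\alpha_j$ and $\beta_u=\beta_j$. Both kernels are $O(t^{-2})$ and have continuous Fourier transforms supported in $[-\pi,\pi]$. So Poisson summation gives

$$Q(s)=\sum_{u\in U}\big[\phi(s-u)\alpha_u+\psi(s-u)\beta_u\big]+E(s).\tag{6}$$

**Step 2: interpolation.** Separate the term $u=s_j$ in (6) by writing

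$$Q(s_j+t)=\phi(t)\alpha_j+\psi(t)\beta_j+R_j(t).$$

The summable bounds in the proof of Lemma 3(b) justify termwise differentiation. For $|t|\le1$ and $\ell=0,1,2$, that lemma gives

$$\|R_j^{(\ell)}(t)\|\le\big(0.02(1+\rho)+0.08\,\omega\rho+0.001\big)\omega^\ell=0.994\,\rho\,\omega^\ell<\rho\,\omega^\ell.\tag{7}$$

Hence the affine map

$$(\alpha_j,\beta_j)_j\longmapsto\big(h_j-R_j(0),\,-R_j'(0)\big)_j$$

sends $\Gamma$ into itself. By Brouwer's theorem it has a fixed point, which we use from now on. Then $Q(s_j)=h_j$ and $Q'(s_j)=0$.

**Step 3: $\|Q\|_\infty\le1$.** The function

$$D(t)=Q(s_j+t)-\phi(t)h_j=\phi(t)(\alpha_j-h_j)+\psi(t)\beta_j+R_j(t)$$

satisfies $D(0)=D'(0)=0$. For $|t|\le1$, Lemma 3(a) and (7) give

$$\|D''(t)\|\le(2+2\omega+\omega^2)\rho=29.09/30<1.$$

So $\|Q(s_j+t)\|\le\phi(t)+t^2/2\le1$. By periodicity, this covers all points within distance $1$ of $U$. At every other point, (6) and Lemma 3(c) give $\|Q(s)\|\le1.2\cdot\frac23+0.001<1$.

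**Step 4: the length of $v$.** We have $\|P_v\|_\infty=\|Q-P_z/\lambda\|_\infty\le1+\varepsilon$. Taking the inner product of (5) with $v$,

$$\|v\|^2=\frac1N\sum_{j,k}\langle g_{jk},P_v(s_j+k)\rangle\le\frac{2.4(1+\varepsilon)J}N\le\frac{2.5J}N.$$

By Steps 2 and 3, Lemma 2 applies to $w=z+\lambda v$. It gives $\|\hat x-x^\star\|^2\le4\lambda^2\|v\|^2\le10J\lambda^2/N$. $\blacksquare$

## 5. Proof of Theorem 1

It remains to check (4). Let $G$ consist of the $4N$ points of $\frac14\mathbb Z\cap[0,N)$. By (3), every polynomial satisfies $\|F\|_\infty\le\max_G\|F\|+\frac\pi8\|F\|_\infty$. Hence

$$\|F\|_\infty\le2\max_{s\in G}\|F(s)\|.\tag{8}$$

Fix $s\in G$.

*The subspace.* The matrices $S_m=e^{i\theta_ms}(b_mb_m^H-I)$ are independent and centered, and $\|S_m\|\le\mu K$. Moreover,

$$\mathbb ES_mS_m^H=\mathbb ES_m^HS_m=\mathbb E\big[\|b_m\|^2b_mb_m^H\big]-I\preceq\mu KI.$$

The matrix Bernstein inequality with $t=N\varepsilon/(2J)\le N$ gives

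$$\mathbb P\Big(\|\Delta(s)\|>\frac\varepsilon{2J}\Big)\le2K\exp\Big(-\frac{3\varepsilon^2N}{32\mu J^2K}\Big)\le2KN^{-4}.$$

*The noise.* Given $B$, the $k$th coordinate of $P_z(s)$ has law $\mathcal{CN}(0,\sigma_k^2)$, where $\sum_k\sigma_k^2=\sigma^2\|B\|_F^2$. Its squared modulus exceeds $4\sigma_k^2\log N$ with probability at most $N^{-4}$. Therefore

$$\mathbb P\big(\|P_z(s)\|>\lambda/\eta\big)\le KN^{-4}.$$

The sample size condition implies $K\le N$, and we have $2/\eta\le\varepsilon$. By (8) and a union bound over $G$, condition (4) fails with probability at most $12KN^{-3}\le12/N^2$.

When (4) holds, $\|B\|_F^2=N\operatorname{tr}(I+\Delta(0))$ lies between $(1-\varepsilon)NK$ and $(1+\varepsilon)NK$. In particular $\lambda>0$, and Proposition 4 gives

$$\frac1N\|\hat x-x^\star\|^2\le\frac{40\eta^2\sigma^2J\|B\|_F^2\log N}{N^2}\le41\eta^2\sigma^2\frac{JK\log N}N.\qquad\blacksquare$$

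## 6. Why the printed separation must be corrected

This section is not used in the proof of Theorem 1.

Take $K=1$ and $b_m\equiv1$. This satisfies all the assumptions of [1] on $B$, with $\mu=1$, and gives $\lambda^2=4\eta^2\sigma^2N\log N$. Give all the amplitudes a common value $c$. Certificates are known to fail for closely spaced frequencies [12, 13]. We show that the denoising bound itself fails.

**Proposition 5.**

*(a) Let $J=2$, with frequencies $\pm1/(2N)$ and corresponding signs $h_j=\pm1$. For every $N$, every $\eta\ge1$ and all sufficiently large $c$,*
$$\mathbb P\Big(\frac1N\|\hat x-x^\star\|^2>\eta^2\sigma^2\log N\Big)\ge1-\frac7{\log N}.$$

*(b) For each $0<\gamma<2$ there is a $J$ with the following property. For every $N\ge2J$ there are $J$ frequencies separated by $\gamma/N$, and signs $h_j$, such that for every $\eta\ge1$ and all sufficiently large $c$,*
$$\mathbb P\Big(\frac1N\|\hat x-x^\star\|^2>\frac{\sigma^2}2\Big)\ge1-2^J\Big(\frac{\sqrt e}2\Big)^N.$$

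For large $N$, part (a) contradicts (2) at separation $1/N$, even if $\eta$ is allowed to depend on $N$. Part (b) contradicts (2) at separation $\gamma/N$ for every constant $\eta$. Thus the constant $4$ in Theorem 1 is within a factor of two of the best possible. We do not decide the range $2\le\gamma<4$.

*Proof.* Here $\mathcal B$ identifies $\mathbb C^{1\times N}$ with $\mathbb C^N$. Write $x^\star=cx^0$. The compact set $\mathcal D=\{w:\|P_w\|_\infty\le\lambda\}$ is the ball of radius $\lambda$ for the dual of the atomic norm. Let $\mathcal F$ be the nonempty set of maximizers of $\operatorname{Re}\langle x^0,w\rangle$ over $\mathcal D$. The maximum value is $\lambda\|x^0\|_{\mathcal A}$.

The optimality condition for (1) says that the residual $r=y-\hat x$ lies in $\mathcal D$ and maximizes $\operatorname{Re}\langle\hat x,\cdot\rangle$ there. Fix $z$ and let $c\to\infty$. Then $\hat x/c=x^0+(z-r)/c\to x^0$, so every limit point of $r$ lies in $\mathcal F$. Since $\hat x-x^\star=z-r$,

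$$\liminf_{c\to\infty}\|\hat x-x^\star\|\ge\operatorname{dist}(z,\mathcal F).\tag{9}$$

(a) Put $\theta=\theta_{2M}<\pi$. For $w\in\mathcal D$, the real polynomial $g=\operatorname{Re}P_w/\lambda$ satisfies $|g|\le1$. The classical Bernstein–Szegő inequality $(g')^2+\theta^2g^2\le\theta^2$ shows that $\arcsin g$ is $\theta$-Lipschitz. Hence

$$\lambda^{-1}\operatorname{Re}\langle x^0,w\rangle=g(\tfrac12)-g(-\tfrac12)\le2\sin(\theta/2).$$

Equality holds exactly when $g(s)=\sin\theta s$ on $[-\frac12,\frac12]$, and therefore everywhere. It is attained by $P_w(s)=\lambda\sin\theta s$. So by Parseval's identity, every $w\in\mathcal F$ has $\|w\|\ge\lambda/\sqrt2$.

Markov's inequality gives $\mathbb P(\|z\|>\lambda/5)\le25/(4\log N)$. Outside this event, $\operatorname{dist}(z,\mathcal F)>\lambda/2$. Since $\lambda^2/(4N)=\eta^2\sigma^2\log N$, the claim follows from (9) and Fatou's lemma.

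(b) Take the $J=2L+1$ nodes $s_j=j\gamma$ with $|j|\le L$. Let $h_0=-1$ and let all other signs be $+1$.

Suppose that some $w\in\mathcal D$ has $P_w(s_j)=\lambda h_j$ for all $j$. Then $f=(1-\operatorname{Re}P_w/\lambda)/2$ takes values in $[0,1]$, equals $1$ at $0$, and vanishes to order at least two at the other nodes. By (3) and Taylor's series, its entire extension satisfies $|f(\zeta)|\le e^{\pi|\operatorname{Im}\zeta|}$. Jensen's formula on $|\zeta|=\gamma L$ gives

$$4\log(L^L/L!)\le2\gamma L.$$

The left side is $(4-o(1))L$. Fix $L$, depending only on $\gamma$, so large that this inequality fails. Then no such $w$ exists.

Choose a decomposition $x^0=\sum_{k=1}^nc_k'A(s_k')h_k'$ that attains the atomic norm, with $c_k'>0$, $|h_k'|=1$ and the $s_k'$ distinct modulo $N$. One exists by compactness and Carathéodory's theorem. Every $w\in\mathcal F$ satisfies $P_w(s_k')=\lambda h_k'$ for all $k$. By the previous paragraph, this decomposition differs from the one defining $x^0$.

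Any $N$ vectors $A(s)$ with $s$ distinct modulo $N$ are linearly independent, by the Vandermonde determinant. Hence $n+J>N$. Thus $\mathcal F$ lies in a complex affine subspace $W$ of codimension $d=\min(n,N)\ge N-J+1$.

For $\xi\sim\mathcal{CN}(0,1)$ and $a\in\mathbb C$ we have $\mathbb Ee^{-|\xi+a|^2}=\frac12e^{-|a|^2/2}\le\frac12$. So $\mathbb E\exp(-\operatorname{dist}(z,W)^2/\sigma^2)\le2^{-d}$, and

$$\mathbb P\big(\operatorname{dist}(z,\mathcal F)^2\le\sigma^2N/2\big)\le e^{N/2}2^{-d}\le2^{J-1}(\sqrt e/2)^N.$$

Again (9) and Fatou's lemma give the claim. $\blacksquare$
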